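\documentclass[aps,prd,onecolumn,11pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks[4]

\begin{document}

\title{Spin-parity projection for two baryons with arbitrary spin combinations produced in electron-positron annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct event weights that project the process $e^+e^-\to B_1\bar B_2$ onto a definite spin and parity of $B_2$. The weight for each $J^P$ is given in closed form. Its mean is one if $B_2$ has these quantum numbers and zero for every other spin and parity, whatever the transition form factors. The beams are unpolarized, $B_1$ may have any known spin, and no upper limit on $J$ is assumed. The weights are bounded uniformly in $J$, so the number of events needed to test one assignment against all others does not grow with the spin. We also derive a sum rule that gives $J^P$ from a single moment, and we classify the ambiguities that arise when finitely many partial waves interfere.
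\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

The spectrum of excited baryons is a direct probe of quantum chromodynamics in the confinement regime. A state can be compared with a model or a lattice calculation only after its spin and parity are known, and for many hyperons, especially the $\Xi^*$ states, these have not been measured~\cite{PDG}. Electron-positron annihilation is well suited to the task. The initial state has $J^P=1^-$, and the weak decays of the hyperons reveal their polarizations. The BESIII Collaboration has determined the spin of the $\Omega^-$~\cite{BESOmega} and the quantum numbers of the $\Xi(1690)$ and $\Xi(1820)$~\cite{BESXi} by comparing likelihood fits under different hypotheses.

The polarization formalism for spins 1/2 and 3/2 was given in Ref.~\cite{Perotti}. Zhang {\it et al.}~\cite{Zhang} treated the spin combinations (1/2, 1/2), (1/2, 3/2), and (1/2, 5/2) with unknown parity. They proposed to infer the spin from the set of nonvanishing moments and the parity from relative signs. As they point out, this test bounds the spin only from below. It does not separate $5/2^+$ from $7/2^-$ or $9/2^+$, so further hypotheses must be constructed and fitted. Later work has included beam polarization and symmetry-violating amplitudes~\cite{Zhang25}, and has found entanglement and analyzing-power observables for pairs of any known spin~\cite{Pei}.

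There are also classical tests based on a single decay. The Adair analysis~\cite{Adair} uses events produced near the beam axis, and the Lee-Yang test~\cite{LeeYang} consists of inequalities. Byers and Fenster~\cite{BF} showed that a ratio of transverse to longitudinal polarization moments gives both $J$ and $P$. The precision of this ratio depends on the size of the moments, and hence on the unknown production amplitudes. A ratio also does not resolve a sample containing several states.

In this paper, we obtain for each $J^P$ an explicit function $w_{J^P}$ of the measured angles such that
\begin{align}
\langle w_{J^P}\rangle=\begin{cases}1&\text{if $B_2$ has spin and parity $J^P$},\\ 0&\text{if $B_2$ has any other spin or parity},\end{cases}\label{eq:intro}
\end{align}
for all values of the production amplitudes and any spin of $B_1$. Higher spins are thus excluded together with lower ones, without a fit. We further prove that $|w_{J^P}|$ has a bound independent of $J$. To our knowledge, no observable with these properties has been given before.

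The construction has two steps. First, reflection symmetry in the hadronic plane, used as in Bohr's theorem~\cite{Bohr}, gives access to the sign of the photon helicity although the beams are unpolarized. This separates the spin projections of $\bar B_2$. Second, for each projection we build a filter from the product of a regular and an irregular solution of the equation obeyed by the decay amplitude. The idea of such products comes from the theory of squared eigenfunctions in inverse scattering~\cite{Kaup} and from the pattern functions of quantum tomography~\cite{LR,RW}.

In Sec.~\ref{sec:sdm}, we set up the amplitudes and the joint angular distribution. In Sec.~\ref{sec:prod}, we separate the spin projections. In Sec.~\ref{sec:decay}, we construct the filters and derive Eq.~\eqref{eq:intro} and the sum rule. In Sec.~\ref{sec:amp}, we treat the helicity amplitudes and interfering waves. Section~\ref{sec:sum} is a summary. The uniform bound is proved in Appendix~\ref{app:bound}, and the filters for low spins are listed in Appendix~\ref{app:explicit}.

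\section{Spin density matrix\label{sec:sdm}}

In this section, we write the spin state of the final baryons in a form valid for all spins, and we relate spin operators to functions of the measured angles.

\subsection{Coordinate systems and amplitudes}

We consider
\begin{align}
e^+e^-\to\gamma^*(\psi)\to B_1\bar B_2,\qquad \bar B_2\to\bar B_3\,\pi .
\end{align}
The tag baryon $B_1$ has known spin $s$ and parity $P_1$. The baryon $B_3$ has spin and parity $1/2^+$, and $\pi$ stands for any pseudoscalar meson. The beams are unpolarized, the electron mass is neglected, and parity is conserved in both steps. We combine the spin $J$ and parity $P$ of $B_2$ into the nonzero integer
\begin{align}
\kappa=(-1)^{J-1/2}P\,k,\qquad k=J+\tfrac12 .
\end{align}
Thus $\kappa=1,-1,2,-2,3,-3,\dots$ stand for $\frac12^+,\frac12^-,\frac32^-,\frac32^+,\frac52^+,\frac52^-,\dots$. Parities always refer to the baryon rather than the antibaryon. The same formulas then hold for the conjugate process.

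We take $\hat z$ along the momentum of $\bar B_2$ in the center-of-mass frame. The rest frames of $B_1$ and $\bar B_2$ are reached by boosts along $\hat z$, with parallel axes. We choose $\hat x$ event by event so that $\bar B_3$ moves along
\begin{align}
\hat e_3=(\sin\theta,0,\cos\theta)
\end{align}
in the $\bar B_2$ rest frame. The helicity axes of $\bar B_3$ are $\hat e_1=\hat y\times\hat e_3$, $\hat e_2=\hat y$, and $\hat e_3$, with Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. The beam direction in the $xyz$ frame is the unit vector $\hat b$.

In the helicity formalism~\cite{JW,Chung}, the two decay couplings have the ratio $(-1)^{J+1/2}P=-\mathrm{sgn}\,\kappa$. A parent with spin projection $M$ along $\hat z$ therefore produces the real spinor
\begin{align}
\chi_{\kappa M}(\theta)=\begin{pmatrix}U\\V\end{pmatrix}
=\sqrt{\frac{k\sin\theta}{2}}\begin{pmatrix}d^J_{M,1/2}(\theta)\\ -\mathrm{sgn}\,\kappa\;d^J_{M,-1/2}(\theta)\end{pmatrix},\qquad
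\int_0^\pi\chi_{\kappa M}^T\chi_{\kappa'M}\,d\theta=\delta_{\kappa\kappa'}.\label{eq:chi}
\end{align}
The ladder relations of the $d$ functions~\cite{VMK},
\begin{align}
\partial_\theta d^J_{M,\pm1/2}=\pm\frac{M\mp\frac12\cos\theta}{\sin\theta}\,d^J_{M,\pm1/2}\pm k\,d^J_{M,\mp1/2},
\end{align}
become the angular Dirac equation
\begin{align}
U'=\mu U-\kappa V,\qquad V'=\kappa U-\mu V,\qquad \mu=\frac{M}{\sin\theta}.\label{eq:dirac}
\end{align}
Here and below, a prime on a function of $\theta$ denotes its derivative. The symmetries of the $d$ functions give
\begin{align}
\chi_{-\kappa,M}=\sigma_3\chi_{\kappa M},\qquad \chi_{\kappa,-M}=\pm i\sigma_2\chi_{\kappa M},\qquad
\chi_{\kappa M}(\pi-\theta)=(-1)^{M-1/2}P\,\sigma_1\chi_{\kappa M}(\theta).\label{eq:sym}
\end{align}

Let $m=0,\pm1$ and $\lambda$ be the spin projections of the photon and of $B_1$ along $\hat z$. Angular momentum conservation requires $M=m-\lambda$. The spin state of $B_1\bar B_3$ is then
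\begin{align}
\Psi_m(\theta)=\sum_{\lambda=-s}^{s}a_{m\lambda}\,|\lambda\rangle\otimes\chi_{\kappa,m-\lambda}(\theta),\qquad \sum_{m,\lambda}|a_{m\lambda}|^2=1,\label{eq:Psi}
\end{align}
with $a_{m\lambda}=0$ for $|m-\lambda|>J$. Up to phase conventions, $a_{m\lambda}$ is the production helicity amplitude $A_{-\lambda,m-\lambda}$ of Ref.~\cite{Zhang}. The Cartesian components are defined by $\Psi_0=\Psi_z$ and $\Psi_{\pm1}=\mp(\Psi_x\pm i\Psi_y)/\sqrt2$.

\subsection{Joint angular distribution}

The polarization of $\bar B_3$ is analyzed by the matrix $D_3=1+\alpha_{\bar B_3}\hat n_3\cdot\bm\sigma$, where $\hat n_3$ is the direction of its decay antibaryon and $\alpha_{\bar B_3}\neq0$. The decay of $B_1$ is described by a matrix $D_1(\Omega_1)$ whose average over the decay angles $\Omega_1$ is the identity. The joint angular distribution is
\begin{align}
\mathcal W=\frac32\,(\delta_{ij}-b_ib_j)\,\Psi_i^\dagger\,(D_1\otimes D_3)\,\Psi_j .\label{eq:W}
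\end{align}
It is normalized with the measure $d\theta$ and with uniform averages over $\hat b$, $\Omega_1$, and $\hat n_3$. We write $\langle w\rangle$ for the mean of a function $w$ over this distribution.

We assume that the decay of $B_1$ analyzes its polarization completely, which means that the matrices $D_1(\Omega_1)$ span all Hermitian matrices. This holds for a weakly decaying spin-1/2 hyperon with nonzero asymmetry. It also holds for any spin $s$ if $B_1$ decays into such a hyperon and a spinless meson~\cite{BF,Chung}, as do the $\Sigma(1385)$, $\Xi(1530)$, and $\Omega^-$.

For each Hermitian operator $O$ on the two spins, there is then a bounded real function $[O](\Omega_1,\hat n_3)$, linear in $O$, such that the average of $[O]\,D_1\otimes D_3$ equals $O$. For $s=1/2$, with $D_1=1+\alpha_{B_1}\hat n_1\cdot\bm\sigma$, it is
\begin{align}
[(\bm u\cdot\bm\sigma)\otimes(\bm v\cdot\bm\sigma)]=\frac9\alpha\,(\bm u\cdot\hat n_1)(\bm v\cdot\hat n_3),\qquad \alpha\equiv\alpha_{B_1}\alpha_{\bar B_3}.\label{eq:dual}
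\end{align}

The beam direction analyzes the photon in a similar way. For a symmetric tensor $K$, the average over $\hat b$ gives
\begin{align}
\int\frac{d\Omega_b}{4\pi}\,\frac32(\delta_{ij}-b_ib_j)\,\big(2\,\mathrm{Tr}K-5\,b_pK_{pq}b_q\big)=K_{ij}.\label{eq:beam}
\end{align}
Only symmetric tensors can be obtained, because the beams are unpolarized.

\section{Production process\label{sec:prod}}

In this section, we show how to measure a different operator for each spin projection $M$. This requires distinguishing $m=+1$ from $m=-1$, which Eq.~\eqref{eq:beam} alone cannot do. We first give the general construction and then specialize to a spin-1/2 tag.

\subsection{General framework}

The momenta of $B_1$, $\bar B_3$, and $\pi$ lie in the $xz$ plane. Reflection in this plane acts on each particle as its intrinsic parity times a spin rotation by $\pi$ about $\hat y$. On the final state it is
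\begin{align}
R=-iP_1\,e^{-i\pi S_y}\otimes\sigma_2,\qquad R=R^\dagger,\qquad R^2=1,
\end{align}
where $\bm S$ is the spin of $B_1$. It reverses the $y$ component of the photon polarization, so parity conservation reads
\begin{align}
R\Psi_x=\Psi_x,\qquad R\Psi_y=-\Psi_y,\qquad R\Psi_z=\Psi_z.\label{eq:R}
\end{align}

Let $O_m(\theta)$ be bounded Hermitian operators with $RO_mR=O_{-m}$, and put $O_{S,A}=(O_{+1}\pm O_{-1})/2$. Since $O_A$ anticommutes with $R$, the operator $iRO_A$ is Hermitian. We define the event weight
\begin{align}
w=(2-5b_z^2)\,[O_0]+(5b_z^2-1)\,[O_S]-10\,b_xb_y\,[iRO_A].\label{eq:w}
\end{align}
Applying Eq.~\eqref{eq:beam} to $K=\hat z\hat z$, $\hat x\hat x+\hat y\hat y$, and $\hat x\hat y+\hat y\hat x$ gives
\begin{align}
\langle w\rangle=\int_0^\pi d\theta\,\Big(\Psi_z^\dagger O_0\Psi_z+\Psi_x^\dagger O_S\Psi_x+\Psi_y^\dagger O_S\Psi_y+\Psi_x^\dagger\, iRO_A\Psi_y+\Psi_y^\dagger\, iRO_A\Psi_x\Big).
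\end{align}
By Eq.~\eqref{eq:R}, the last two terms equal $i(\Psi_x^\dagger O_A\Psi_y-\Psi_y^\dagger O_A\Psi_x)$. This is the antisymmetric combination that distinguishes $m=\pm1$, and therefore
\begin{align}
\langle w\rangle=\sum_{m=0,\pm1}\int_0^\pi d\theta\;\Psi_m^\dagger O_m\Psi_m .\label{eq:helsum}
\end{align}
Only Eqs.~\eqref{eq:W} and \eqref{eq:R} were used, so this identity also holds for a superposition of partial waves.

Now take any family of matrices $F_M(\theta)=\bm f_M(\theta)\cdot\bm\sigma$ acting on $\bar B_3$, with $\bm f_M$ in the $xz$ plane and $F_{-M}=-F_M$, and set
\begin{align}
O_m=\sum_\lambda|\lambda\rangle\langle\lambda|\otimes F_{m-\lambda}.\label{eq:Om}
\end{align}
Conjugation by $R$ sends $\lambda\to-\lambda$ and $F_M\to\sigma_2F_M\sigma_2=F_{-M}$, so $RO_mR=O_{-m}$ as required. For the state \eqref{eq:Psi}, we obtain
\begin{align}
\langle w\rangle=\sum_{m,\lambda}|a_{m\lambda}|^2\int_0^\pi d\theta\;\chi_{\kappa M}^T F_M\,\chi_{\kappa M}\Big|_{M=m-\lambda}.\label{eq:master}
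\end{align}
If the integral does not depend on $M$, the production amplitudes drop out of $\langle w\rangle$.

\subsection{Baryons with spin combination of $(1/2,J)$}

For $s=1/2$, only $|M|=1/2$ and $3/2$ occur. With $\sigma_{x,y,z}$ acting on the tag, we have $R=-P_1\sigma_y\otimes\sigma_2$ and
\begin{align}
O_0=-\sigma_z\otimes F_{1/2},\qquad O_S=\tfrac12\,\sigma_z\otimes(F_{1/2}-F_{3/2}),\qquad O_A=\tfrac12\,I\otimes(F_{1/2}+F_{3/2}).
\end{align}
Using $-i\sigma_2F_M=(\hat y\times\bm f_M)\cdot\bm\sigma$ and Eq.~\eqref{eq:dual}, the weight becomes
\begin{align}
w&=\frac9\alpha\,\big(n_{1z}\bm C_z+n_{1y}\bm C_y\big)\cdot\hat n_3,\nonumber\\
\bm C_z&=\tfrac52(3b_z^2-1)\,\bm f_{1/2}-\tfrac12(5b_z^2-1)\,\bm f_{3/2},\nonumber\\
\bm C_y&=-5P_1\,b_xb_y\;\hat y\times(\bm f_{1/2}+\bm f_{3/2}).\label{eq:whalf}
\end{align}
The square of $w$ is even in $\hat n_1$ and in $\hat n_3$, so the polarization terms of $\mathcal W$ do not contribute to its mean. Hence
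\begin{align}
\langle w^2\rangle=\frac{9}{\alpha^2}\,\big\langle|\bm C_z|^2+|\bm C_y|^2\big\rangle.\label{eq:var}
\end{align}

\section{Decay chains\label{sec:decay}}

In this section, we choose the matrices $F_M$ so that they select one spin and parity in the decay of $\bar B_2$. We then state the resulting test, derive the sum rule, and discuss the assumptions.

\subsection{General description\label{sec:filter}}

Let $\mathsf P_l^n$ and $\mathsf Q_l^n$ be the associated Legendre (Ferrers) functions of the first and second kind~\cite{DLMF}, with argument $c=\cos\theta$. For $M=n+\frac12$ with $0\le n<k$, we define
\begin{align}
F_{\kappa M}&=L\,\sigma_3+T\,\sigma_1,\qquad T=-\frac{L'}{2\kappa},\nonumber\\
L&=(k+n)\,\Pi^n_{k-1}-(k-n)\,\Pi^n_k,\qquad \Pi_l^n=\frac{(l-n)!}{(l+n)!}\,\mathsf P_l^n\,\mathsf Q_l^n .\label{eq:F}
\end{align}
The corresponding vector is $\bm f_M=T\hat e_1+L\hat e_3$. We set $F_{\kappa,-M}=-F_{\kappa M}$, and $F_{\kappa M}=0$ for $|M|>J$. These matrices have two properties. For every $\kappa$ and $\kappa'$ whose spins are at least $|M|$,
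\begin{align}
\int_0^\pi d\theta\;\chi_{\kappa'M}^T\,F_{\kappa M}\,\chi_{\kappa'M}=\delta_{\kappa\kappa'},\label{eq:biorth}
\end{align}
and for all $\kappa$ and $\theta$,
\begin{align}
\|F_{\kappa M}\|=\sqrt{L^2+T^2}\le 2|M|+1.\label{eq:bound}
\end{align}
We prove the first here and the second in Appendix~\ref{app:bound}. By Eq.~\eqref{eq:sym}, it suffices to consider $\kappa=k$ and $M>0$.

For $\mathsf Y=\mathsf P$ or $\mathsf Q$, put $u=(k+n)\mathsf Y^n_{k-1}$ and $v=(k-n)\mathsf Y_k^n$. The Legendre recurrences give
\begin{align}
\sin\theta\;u'=-kc\,u+(k+n)\,v,\qquad \sin\theta\;v'=-(k-n)\,u+kc\,v .
\end{align}
Adding and subtracting these equations shows that
\begin{align}
U=\sqrt{\tan(\theta/2)}\,(u+v),\qquad V=\sqrt{\cot(\theta/2)}\,(u-v)\label{eq:UV}
\end{align}
solves Eq.~\eqref{eq:dirac} with $\kappa=k$. We denote the solutions obtained from $\mathsf P$ and $\mathsf Q$ by $(U_1,V_1)$ and $(U_2,V_2)$. The identity $\mathsf P^n_k\mathsf Q^n_{k-1}-\mathsf P^n_{k-1}\mathsf Q^n_k=(k+n-1)!/(k-n)!$ gives their Wronskian,
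\begin{align}
W=U_1V_2-U_2V_1=\frac{2\,(k+n)!}{(k-n-1)!}.
\end{align}
Substituting Eq.~\eqref{eq:UV} and using Eq.~\eqref{eq:dirac}, we can rewrite Eq.~\eqref{eq:F} as
\begin{align}
L=\frac{U_1V_2+U_2V_1}{W},\qquad T=\frac{V_1V_2-U_1U_2}{W}.\label{eq:LT}
\end{align}

Both $(U_1,V_1)$ and $\chi_{kM}$ tend to zero as $\theta\to0$. Their constant Wronskian therefore vanishes, and they are proportional. Since $\mathsf Q_l^n=O(\theta^{-n}|\ln\theta|)$, the behavior near $\theta=0$ is
\begin{align}
U_1=O(\theta^M),\quad V_1=O(\theta^{M+1}),\quad U_2=O(\theta^{1-M}|\ln\theta|),\quad V_2=O(\theta^{-M}|\ln\theta|).\label{eq:ends}
\end{align}
Under $\theta\to\pi-\theta$, we have $(U_1,V_1)\to\pm(V_1,U_1)$ and $(U_2,V_2)\to\mp(V_2,U_2)$. Thus $L$ is odd and $T$ is even about $\pi/2$, and the same estimates hold near $\theta=\pi$ with $U$ and $V$ exchanged.

Now let $(U,V)=\chi_{\kappa'M}$ and $W_a=UV_a-VU_a$ for $a=1,2$. Equation~\eqref{eq:dirac} gives
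\begin{align}
W_a'=(k-\kappa')(UU_a+VV_a).
\end{align}
Expanding the products and using Eq.~\eqref{eq:LT}, we also find
\begin{align}
W\,\chi_{\kappa'M}^TF_{kM}\chi_{\kappa'M}=(UU_1+VV_1)\,W_2+(UU_2+VV_2)\,W_1 .\label{eq:key}
\end{align}
For $\kappa'\neq k$, the right-hand side is the total derivative $(W_1W_2)'/(k-\kappa')$. By Eq.~\eqref{eq:ends}, $W_1W_2=O(\theta^{2M}|\ln\theta|)$ vanishes at $\theta=0$, and it likewise vanishes at $\theta=\pi$. The integral is therefore zero. For $\kappa'=k$, the spinor $(U,V)$ is proportional to $(U_1,V_1)$. Then $W_1=0$ and the right-hand side equals $W(U^2+V^2)$, so the integral in Eq.~\eqref{eq:biorth} is one. This proves Eq.~\eqref{eq:biorth}.

\subsection{Determination of the spin and parity}

Let $w_\kappa$ be the weight \eqref{eq:w} built from Eq.~\eqref{eq:Om} with $F_M=F_{\kappa M}$. Suppose the true quantum number of $B_2$ is $\kappa'$, and insert Eq.~\eqref{eq:biorth} into Eq.~\eqref{eq:master}. For $\kappa'\neq\kappa$ every term vanishes, including those with $F_{\kappa M}=0$. For $\kappa'=\kappa$ the sum is $\sum|a_{m\lambda}|^2=1$. This gives our main result.

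{\it For any spin of the tag, any $\kappa$ and $\kappa'$, and any production amplitudes,}
\begin{align}
\langle w_\kappa\rangle=\delta_{\kappa\kappa'},\qquad |w_\kappa|\le C,\label{eq:main}
\end{align}
{\it where $C$ depends only on the spin of the tag and on the decays used as polarimeters.}

To obtain the bound, note that $|M|\le s+1$, so Eq.~\eqref{eq:bound} gives $\|O_m\|\le2s+3$. The map $O\to[O]$ is linear on a finite-dimensional space that does not depend on $J$, and the bound follows from Eq.~\eqref{eq:w}.

For $s=1/2$ the constant is explicit. Since $|\bm f_{1/2}|\le2$ and $|\bm f_{3/2}|\le4$, Eq.~\eqref{eq:whalf} gives
\begin{align}
|\bm C_z|^2+|\bm C_y|^2\le\big(5|3b_z^2-1|+2|5b_z^2-1|\big)^2+225\,(1-b_z^2)^2\le 18^2 .
\end{align}
The last step holds because the middle expression is convex in $b_z^2$, with values 274 and 324 at the endpoints. We may thus take $C=162/|\alpha|$, and Eq.~\eqref{eq:var} gives $\langle w_\kappa^2\rangle\le(54/\alpha)^2$.

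To test the assignment $\kappa$, one averages $w_\kappa$ over $N$ independent events and accepts it if the result exceeds $1/2$. By Hoeffding's inequality~\cite{Hoeffding}, the probability of a wrong decision is at most
\begin{align}
\exp\!\big(-N/8C^2\big).\label{eq:hoeff}
\end{align}
This holds for every tested spin, every true spin, and all form factors. If all $2J_{\max}+1$ assignments with $J\le J_{\max}$ are tested, then
\begin{align}
N\ge8C^2\ln\frac{2J_{\max}+1}{\delta}
\end{align}
events make all decisions correct with probability at least $1-\delta$. In particular, a true spin above $J_{\max}$ shows up as the rejection of every assignment.

These constants are conservative. As an example, take $s=J=1/2$ with an isotropic production angle. Appendix~\ref{app:explicit} gives $|\bm f_{1/2}|^2=1+\sin^2\theta\,\ln^2\cot(\theta/2)$, whose average is $(12+\pi^2)/18$. Equation~\eqref{eq:var} then yields
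\begin{align}
\langle w_{\pm1}^2\rangle=\frac{10\,(12+\pi^2)}{3\alpha^2}\approx\frac{73}{\alpha^2}.
\end{align}
With two $\Lambda$ polarimeters, $|\alpha|\approx0.56$, and about $6\times10^3$ events separate the values 0 and 1 by five standard deviations.

Equation~\eqref{eq:main} is linear in the distribution. It therefore survives integration over the line shape, even when the amplitudes vary with the mass. For an incoherent mixture of states, $\langle w_\kappa\rangle$ is the fraction with quantum number $\kappa$. An invariant mass histogram weighted by $w_\kappa$ then retains, on average, only the states with that $J^P$.

\subsection{A sum rule for the spin correlation}

A simpler weight gives $J^P$ from one number. Equation~\eqref{eq:dirac} implies
\begin{align}
(2UV)'=2\kappa\,(U^2-V^2),\qquad (U^2-V^2)'=2\mu\,(U^2+V^2)-4\kappa\,UV .
\end{align}
Let $X=\int_0^\pi 2UV\sin\theta\,d\theta$. We multiply the second equation by $\sin\theta$ and integrate by parts twice, using the first. This gives $-X/(2\kappa)=2M-2\kappa X$, or $X=4M\kappa/(4\kappa^2-1)$.

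Since $M$ is never zero, we can choose $F_M=\sigma_1\sin\theta/M$ in Eq.~\eqref{eq:master}. For any spin of the tag and any amplitudes, the resulting weight $w_\Sigma$ satisfies
\begin{align}
\langle w_\Sigma\rangle=\frac{4\kappa}{4\kappa^2-1}=(-1)^{J-1/2}P\,\frac{2J+1}{2J(J+1)}.\label{eq:sumrule}
\end{align}
The magnitudes $4/3,\ 8/15,\ 12/35,\dots$ decrease strictly with $J$, and the sign then gives the parity. For $s=1/2$, Eq.~\eqref{eq:whalf} reduces to
\begin{align}
w_\Sigma=\frac{6\sin\theta}{\alpha}\Big[(20b_z^2-7)\,n_{1z}\,(\hat n_3\cdot\hat e_1)+20P_1\,b_xb_y\,n_{1y}\,(\hat n_3\cdot\hat e_3)\Big].\label{eq:wsigma}
\end{align}

This provides a check of our signs against Ref.~\cite{Zhang}. We use its polarization correlation and transfer matrices for the combination (1/2, 3/2), with $P_1=1$ and its production parameters $\alpha_\psi$ and $\alpha_1$. The two terms of Eq.~\eqref{eq:wsigma} give
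\begin{align}
\frac{8P}{135}(\alpha_\psi-5+8\alpha_1)-\frac{32P}{135}(1+\alpha_\psi+2\alpha_1)=-\frac{8P}{15}\Big(1+\frac{\alpha_\psi}{3}\Big).
\end{align}
Dividing by the normalization $1+\alpha_\psi/3$ leaves $-8P/15$, in agreement with Eq.~\eqref{eq:sumrule}.

\subsection{Discussion\label{sec:disc}}

The rank-one moments tabulated in Ref.~\cite{Zhang} contain the Byers-Fenster ratio, since $M_{1,3,1}/M_{1,3,3}=2\kappa$ in that notation. For $J=3/2$ and $5/2$, however, both moments vanish at $\alpha_\psi=1$ and $\alpha_1=1/2$. Equations~\eqref{eq:main} and \eqref{eq:sumrule} have no such blind point. The sum rule is the simpler of the two, but its values crowd together at large $J$, whereas the gap in Eq.~\eqref{eq:main} is always one.

Both polarimeters are necessary. Take $s=1/2$ and let only the $m=0$ amplitudes be nonzero. By Eq.~\eqref{eq:sym}, the spinors $\chi_{\kappa,\pm1/2}$ are orthogonal and have equal norm at each $\theta$. Each of the two reduced density matrices is then proportional to $(U^2+V^2)I$, which is independent of the sign of $\kappa$. The parity cannot be determined if either polarization is unobserved.

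The quantum numbers remain identifiable when both baryons are unknown, provided each decays with parity conservation into an analyzed $1/2^+$ hyperon and a pseudoscalar meson. We use three facts from Refs.~\cite{BF,Chung}, valid for any density matrix of the parent:
\begin{itemize}
\item The daughter polarization depends only on the odd-rank multipoles of the parent.
\item The longitudinal polarization moments are nonzero multiples of these multipoles.
\item Each transverse moment equals the longitudinal one times $\kappa$ and a factor independent of $J$.
\end{itemize}
Suppose two descriptions with different $\kappa$ for $B_2$ give the same distribution. Apply these facts at fixed production angle and fixed decay angles of $B_1$. All odd multipoles must vanish, and so does the polarization of $\bar B_3$. The weight $w_\kappa$ built in the first description is linear in $\hat n_3$, so its mean would be zero, contradicting Eq.~\eqref{eq:main}. The same argument applies to $B_1$. Hence the joint distribution fixes both spins and both parities for all amplitudes.

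Our formulas assume full angular coverage. A known efficiency that is bounded away from zero can be divided out event by event, but acceptance gaps require a detector study, which we have not made. We also do not claim that the weights are statistically optimal. A likelihood fit among a few specified hypotheses can be more sensitive.

\section{Helicity amplitudes and interfering waves\label{sec:amp}}

In this section, we turn to the production amplitudes, which are linear combinations of the transition form factors~\cite{KK,Zhang}. We also allow several waves to interfere. At fixed $\bar B_3\pi$ mass, Eq.~\eqref{eq:Psi} is replaced by
\begin{align}
\Psi_m=\sum_{\kappa,\lambda}a^\kappa_{m\lambda}\,|\lambda\rangle\otimes\chi_{\kappa,m-\lambda},\qquad p_\kappa=\sum_{m,\lambda}|a^\kappa_{m\lambda}|^2,\qquad\sum_\kappa p_\kappa=1 .\label{eq:coh}
\end{align}

\subsection{Moments of the projection weights}

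We may multiply the terms of Eq.~\eqref{eq:Om} by real numbers $\omega_{m\lambda}=\omega_{-m,-\lambda}$ without spoiling $RO_mR=O_{-m}$. In the absence of interference, the mean of the resulting weight is $\sum\omega_{m\lambda}|a^\kappa_{m\lambda}|^2$. Parity conservation gives $|a^\kappa_{m\lambda}|=|a^\kappa_{-m,-\lambda}|$. The squared modulus of every amplitude of every wave is thus a linear moment of the data.

With interference, Eq.~\eqref{eq:helsum} gives
\begin{align}
\langle w_\kappa\rangle=p_\kappa+2\sum_{\kappa'<\kappa''}\sum_{m,\lambda}\mathrm{Re}\big(a^{\kappa'*}_{m\lambda}a^{\kappa''}_{m\lambda}\big)\int_0^\pi d\theta\;\chi_{\kappa'M}^TF_{\kappa M}\chi_{\kappa''M}.
\end{align}
We have $F_{\kappa M}(\pi-\theta)=\sigma_1F_{\kappa M}(\theta)\sigma_1$. By Eq.~\eqref{eq:sym}, the integrand is multiplied under $\theta\to\pi-\theta$ by the product of the two parities. {\it Interference between waves of opposite parity therefore cancels exactly.}

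Interference between waves of equal parity does not cancel in general. If one wave $\kappa_0$ carries the fraction $1-\epsilon$, then
\begin{align}
|\langle w_\kappa\rangle-\delta_{\kappa\kappa_0}|\le2(2s+3)\sqrt\epsilon ,
\end{align}
even if infinitely many other waves are present. Indeed, Eq.~\eqref{eq:helsum} is the expectation value of an operator of norm at most $2s+3$. The projectors onto the full state and onto its normalized $\kappa_0$ component differ by $2\sqrt\epsilon$ in trace norm.

\subsection{Reconstruction of the amplitudes}

For strong interference, one must reconstruct the amplitudes themselves. We now determine when this is possible for a finite sum of waves.

Let $\nu=\pm1/2$ be the helicity of $\bar B_3$. Expressing the $d$ functions through Jacobi polynomials of degree $J-|M|$~\cite{VMK}, we can write
\begin{align}
\langle\lambda,\nu|\Psi_m=\sqrt{\sin\theta}\,\Big(\sin\frac\theta2\Big)^{|M-\nu|}\Big(\cos\frac\theta2\Big)^{|M+\nu|}\,g_{m\lambda\nu}(c),\label{eq:poly}
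\end{align}
where the $g_{m\lambda\nu}$ are polynomials. Conversely, any polynomials compatible with Eq.~\eqref{eq:R} define a finite sum of waves. Let $\Delta(c)$ be their greatest common divisor. We call a state degenerate if $\Psi_y\equiv0$, neither $\Psi_x$ nor $\Psi_z$ vanishes identically, and these two vectors are linearly dependent at every $\theta$.

{\it If $\Psi$ is not degenerate, the finite sums of waves with the same joint distribution are exactly those with}
\begin{align}
\tilde g_{m\lambda\nu}(c)=e^{i\phi}\,\frac{\bar h(c)}{h(c)}\,g_{m\lambda\nu}(c),\label{eq:amb}
\end{align}
{\it where $\phi$ is constant, $h$ divides $\Delta$, and $\bar h$ has the complex conjugate coefficients. The amplitudes are thus unique up to one phase if and only if $\Delta$ has no nonreal zero.} This is a many-component form of the zero-conjugation ambiguity known from scattering amplitudes~\cite{Gersten,Barrelet}.

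To prove it, note that Eqs.~\eqref{eq:W} and \eqref{eq:beam} determine the matrices $H_{ij}=\Psi_i\Psi_j^\dagger+\Psi_j\Psi_i^\dagger$ at each $\theta$. By Eq.~\eqref{eq:R},
\begin{align}
\tfrac14(1+R)\,H_{iy}\,(1-R)=\Psi_i\Psi_y^\dagger,\qquad i=x,z .
\end{align}
Together with $H_{yy}$, this fixes all three vectors up to a common phase wherever $\Psi_y\neq0$.

If $\Psi_y\equiv0$, then $H_{xx}$ and $H_{zz}$ fix $\Psi_x$ and $\Psi_z$ up to separate phases. A change $\beta$ of their relative phase preserves $H_{xz}$ only if $(e^{i\beta}-1)\Psi_x\Psi_z^\dagger+\text{H.c.}=0$. For linearly independent vectors this forces $e^{i\beta}=1$. If one of the two vanishes identically, there is no relative phase.

The components in Eq.~\eqref{eq:poly} are analytic for $0<\theta<\pi$. In every nondegenerate case we therefore have $\tilde g=\rho(c)\,g$ with $|\rho|=1$, except at isolated points. The factor $\rho$ is a ratio of two polynomials, which we write in lowest terms as $h_1/h$. The condition $|\rho|=1$ gives $h_1\bar h_1=h\bar h$, and coprimality gives $h_1=e^{i\phi}\bar h$. Since each $\rho\,g_{m\lambda\nu}$ is a polynomial, $h$ divides $\Delta$. Conversely, Eq.~\eqref{eq:amb} multiplies $\Psi$ by a common phase at each $\theta$ and leaves $\mathcal W$ unchanged. This completes the proof.

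The result has three consequences.

First, a single wave is never ambiguous. If $\Psi_y\equiv0$, then $a_{1,\lambda}\chi_{\kappa,1-\lambda}=-a_{-1,\lambda}\chi_{\kappa,-1-\lambda}$ for each $\lambda$. A nonzero spinor cannot solve Eq.~\eqref{eq:dirac} for two different values of $M$, so $a_{\pm1,\lambda}=0$ and $\Psi_x\equiv0$. The state is thus not degenerate. Moreover, Jacobi polynomials have only real zeros. For an isolated resonance, the distribution therefore fixes all normalized helicity amplitudes up to one phase, and no other finite sum of waves can imitate it.

Second, for any finite set of waves, the solution is unique outside a set of amplitudes of measure zero. The condition $\Psi_y\equiv0$ defines a proper linear subspace. The resultant of the two polynomials $g_{0,-1/2,\pm1/2}$ is a polynomial in the independent amplitudes $a^\kappa_{0,-1/2}$. It is nonzero when only one wave of the highest spin is present, because the two Jacobi polynomials have all their zeros in $(-1,1)$, where $U$ and $V$ cannot vanish together. Hence $\Delta$ is generically constant.

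Third, the exceptions do occur. For a single wave $\Psi$, the states $(c^2+1)\Psi$ and $(c-i)^2\Psi$ have the same distribution. By Eq.~\eqref{eq:sym}, the first contains only one parity and the second contains both. No observable can therefore return the fractions $p_\kappa$ for all coherent superpositions.

\section{Summary\label{sec:sum}}

We have studied $e^+e^-\to B_1\bar B_2$ for arbitrary spin combinations, with $\bar B_2$ decaying into a spin-1/2 antihyperon and a pseudoscalar meson. Reflection symmetry in the hadronic plane allows each spin projection of $\bar B_2$ to be addressed separately with unpolarized beams. For each projection, products of Legendre functions of the first and second kind give a bounded filter that selects one spin and parity out of infinitely many.

The resulting weight has mean one for the correct $J^P$ and zero for all others, independently of the form factors. It turns the lower bound on the spin given by the moment test of Ref.~\cite{Zhang} into an exact determination, with an error probability that is uniform in the spin. The same framework gives the sum rule \eqref{eq:sumrule}.

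Interference between opposite parities cancels in these observables. For finitely many interfering waves and a nondegenerate state, the only ambiguity besides an overall phase is the conjugation of zeros common to all amplitudes. It is absent generically, and always absent for an isolated resonance. The method applies to channels such as $e^+e^-\to\Xi^-\bar\Xi^{*+}$, $\Lambda\bar\Sigma^{*0}$, and $\Omega^-\bar\Omega^{*+}$.

\appendix

\section{UNIFORM BOUND ON THE FILTER MATRICES\label{app:bound}}

Here we prove Eq.~\eqref{eq:bound}. By symmetry, we take $\kappa=k$, $M>0$, and $0<\theta\le\pi/2$. In the notation of Sec.~\ref{sec:filter}, define $\tau=(U_1U_2+V_1V_2)/W$. Equations~\eqref{eq:dirac} and \eqref{eq:LT} give
\begin{align}
L'=-2kT,\qquad \tau'=-2\mu T,\qquad L^2+T^2=1+\tau^2 .\label{eq:sys}
\end{align}
By Eq.~\eqref{eq:ends}, $L\to1$ and $\tau\to0$ as $\theta\to0$. Both functions are odd about $\pi/2$ and vanish there. We need two auxiliary inequalities.

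Let $r=k\sin\theta/M$ and $G=r\tau-L$. Then $G'=r'\tau$, with $G(0)=-1$ and $G(\pi/2)=0$. At an interior extremum of $G$ we have $\tau=0$, and hence $|G|=|L|\le1$ by Eq.~\eqref{eq:sys}. Therefore
\begin{align}
|r\tau-L|\le1\label{eq:ineq1}
\end{align}
on the whole interval.

Next, write $(U_1,V_1)\propto(\cos\frac\varphi2,\sin\frac\varphi2)$ and $q=\sin\varphi/\sin\theta$. Equation~\eqref{eq:dirac} gives $\varphi'=2k-2Mq$, so that
\begin{align}
q'\sin\theta=(2k-2Mq)\cos\varphi-q\cos\theta .
\end{align}
Near $\theta=0$, the same equation gives $V_1/U_1\simeq k\theta/(2M+1)$. Hence $q$ starts at $q_0=2k/(2M+1)\ge1$. Whenever $q_0<q<k/M$, we have $0<2k-2Mq<q$ and $|\cos\varphi|<\cos\theta$, so $q'<0$. It follows that $q$ never exceeds $q_0$, that is,
\begin{align}
\sin\varphi\le\frac{2M}{2M+1}\,r .\label{eq:ineq2}
\end{align}

If $\tau\equiv0$, there is nothing to prove. Otherwise $|\tau|$ attains its maximum at an interior point, where $T=0$. At that point $|L|=\sqrt{1+\tau^2}\equiv f$, which is the maximum of $\|F_{kM}\|$. The condition $T=0$ means $(U_2,V_2)\propto(V_1,U_1)$, and so $\tau/L=\sin\varphi$.

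The quantities $\tau$ and $L$ cannot have opposite signs there, since $|r\tau-L|$ would then exceed one. Thus $\sin\varphi=|\tau|/f$. Equation~\eqref{eq:ineq1} gives $r|\tau|\le f+1$, and with Eq.~\eqref{eq:ineq2} we obtain
\begin{align}
\frac{f^2-1}{f}=|\tau|\sin\varphi\le\frac{2M}{2M+1}\,r|\tau|\le\frac{2M}{2M+1}\,(f+1).
\end{align}
Dividing by $f+1$ yields $f\le2M+1$.

\section{FILTER FUNCTIONS FOR SPINS 1/2, 3/2, AND 5/2\label{app:explicit}}

We list the functions $L_{J,M}$ of Eq.~\eqref{eq:F} needed for a spin-1/2 tag. With $c=\cos\theta$ and $\ell=\ln\cot(\theta/2)$, they are
\begin{align}
L_{1/2,1/2}&=(1-c^2)\,\ell+c,\nonumber\\
L_{3/2,1/2}&=\tfrac12(1-c^2)(9c^2-1)\,\ell+\tfrac12c\,(9c^2-7),\nonumber\\
L_{3/2,3/2}&=\tfrac32(1-c^2)^2\,\ell+\tfrac12c\,(5-3c^2),\nonumber\\
L_{5/2,1/2}&=\tfrac34(1-c^2)(25c^4-14c^2+1)\,\ell+\tfrac14c\,(75c^4-92c^2+21),\nonumber\\
L_{5/2,3/2}&=\tfrac38(1-c^2)^2(25c^2-1)\,\ell-\tfrac18c\,(75c^4-128c^2+45).
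\end{align}
They are the same for both parities. The parity enters through the transverse component,
\begin{align}
T=\frac{\sin\theta}{2\kappa}\,\frac{dL}{dc},\qquad \frac{d\ell}{dc}=\frac1{1-c^2}.
\end{align}
For example, $J^P=1/2^\pm$ gives $T=\pm\sin\theta\,(1-c\,\ell)$ and $\bm f_{3/2}=0$. Substituting $\bm f_M=T\hat e_1+L\hat e_3$ into Eq.~\eqref{eq:whalf} gives the event weights.

\end{document}
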